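\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ww}{\mathfrak w}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\title{Characters of weight modules over Hamiltonian Lie algebras on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute characters of the modules of Berman--Billig and Billig--Zhao over the Lie algebra of Hamiltonian vector fields on a $2n$-dimensional torus. For $n=1$, that is, for the Virasoro-like algebra, we give a closed formula for every exp-polynomial highest weight. For $n\ge2$ we give a vertex operator realization and the character of the module built on a tensor module, for all but countably many values of the parameters. The answer is governed by a Virasoro algebra of central charge $1-6n^2/(n+1)$.
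\end{abstract}

\maketitle

\section{Introduction}

For Lie algebras of functions or vector fields on a torus of dimension greater than one, the role of highest weight modules is played by the following construction. One fixes a $\Z$-grading, induces from a module $V$ over the degree zero part, and takes the quotient $M(V)$ by the largest graded submodule that meets $V$ trivially. Berman and Billig [BB] proved that $M(V)$ has finite dimensional weight spaces when all structure constants are polynomial. Billig and Zhao [BZ] extended this to exp-polynomial structure constants. These proofs do not determine the dimensions. The problem of finding them is raised in [BZ] for generalized Virasoro algebras and in [BF] for vector fields on a torus.

Two methods have been successful. For differential operators on a circle and for quantum tori one passes to infinite matrices (see [KR], [FKRW]). For the Lie algebra of all vector fields on a torus one uses the vertex operators of [EM], [L], [B]. In this way Billig and Futorny [BF], following [BMZ], found the characters of all the modules that do not come from the chiral de Rham complex [MSV].

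Hamiltonian vector fields are not covered by these results. On the two-dimensional torus they form the Virasoro-like algebra, whose modules $M(V)$ appear in [BZ, Example 17]. The irreducible graded modules over this algebra with finite dimensional but unbounded weight spaces were classified in [LT] and [LS], and they are of the form $M(V)$. As far as we know, their characters have not been computed.

In this paper we solve the character problem for the Virasoro-like algebra completely (Theorem 1.2). The character is a product of local factors, one for each exponential in the highest weight. A factor is a power of the Euler function, or such a power times a Virasoro character of central charge $-2$, or a member of one of two exceptional series given by partial theta functions. For the trivial module the formula is Jacobi's identity for the cube of the Euler function.

We then pass to the torus of dimension $2n\ge4$, where a tensor module $V$ depends on an $\ssp_{2n-2}$-module $U$ and a number $h$. We show that $M(V)$ is the tensor product of a Fock space, a level one module over $\widehat{\ssp}_{2n-2}$ and a Virasoro module of central charge $1-6n^2/(n+1)$ (Theorem 3.1). Here our result is not complete: it leaves out the case in which $U$ is trivial or fundamental and at the same time $h$ is rational.

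Our realizations follow an idea of [FFr] and [L]: vector fields act on a space of loops, and the anomaly of normal ordering is cancelled by an auxiliary module. As in [BF], irreducibility is proved by combining an analysis of singular vectors with duality. The new ingredients are the realizations themselves, an extremal argument on partitions that controls the singular vectors, and a pair of odd screening operators that produces the exceptional series.

Section 1 contains the statement for the Virasoro-like algebra, with examples. It is proved in Section 2. Section 3 treats the tori of higher dimension.

\section{Highest weight modules over the Virasoro-like algebra}

We work over $\C$ and put $\varphi(q)=\prod_{i\ge1}(1-q^i)$.

Let $G=G^-\oplus G^{(0)}\oplus G^+$ be a $\Z$-graded Lie algebra and let $V$ be a $G^{(0)}$-module. We set $G^+V=0$ and define $M(V)$ as in the Introduction. A vector of degree $-i$ is said to have {\it level} $i$. A vector killed by $G^+$ is called {\it singular}. If a module with non-negative levels has $V$ as its level zero part, then $M(V)$ is a subquotient of it. The module is isomorphic to $M(V)$ if it is generated by $V$ and has no nonzero singular vector of positive level. The character $\ch$ is the generating function of the dimensions of the levels.

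\st{Definition 1.1.} The {\it Virasoro-like algebra} has a basis consisting of a central element $c$ and elements $L_{m,k}$, $(m,k)\in\Z^2\setminus\{0\}$, with
\[
[L_{m,k},L_{m',k'}]=(mk'-km')L_{m+m',k+k'}+m\,\delta_{m+m',0}\,\delta_{k+k',0}\,c .
\]
We grade it by $m$. For a function $\mu:\Z\to\C$ we let $M(\mu)$ be the module $M(V)$, where $V$ is one-dimensional, $c$ acts on $V$ as $\mu(0)$, and $kL_{0,k}$ acts as $\mu(k)$ for $k\neq0$.

\medskip
The dimension of level one in $M(\mu)$ is the rank of the Hankel matrix $(\mu(k+k'))$. It is finite only if $\mu$ is exp-polynomial:
\[
\mu(k)=\sum_{s}P_s(k)\,a_s^k, \tag{1.1}
\]
where the sum is finite, the $a_s\in\C^*$ are distinct and the $P_s$ are nonzero polynomials.

Let $\V(c,h)$ be the irreducible highest weight Virasoro module with central charge $c$ and highest weight $h$. Put $h_r=r(r-1)/2$ for $r\ge1$. By [FF],
\[
\varphi(q)\ch\V(-2,h)=
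\begin{cases}
1-q^r&\text{if } h=h_r,\\
1-q^{2r}&\text{if } h=(4(r-1)^2-1)/8,\ r\ge1,\\
1&\text{otherwise.}
\end{cases}\tag{1.2}
\]

The main result on the Virasoro-like algebra is the following.

\st{Theorem 1.2.} {\it Let $\mu$ be given by (1.1). Then $\ch M(\mu)=\prod_s\chi_{P_s}(q)$, where for a polynomial $P=\sum_jP_jk^j$ the series $\chi_P$ is as follows.

(a) If $\deg P\ge3$, then $\chi_P=\varphi^{-1-\deg P}$.

(b) If $P=P_0+P_1k+hk^2$, and either $P_1\ne0$ or $h\notin\{h_1,h_2,\dots\}$, then
\[
\chi_P=\varphi^{-2}\ch\V(-2,h).
\]

(c) If $P=P_0+h_rk^2$ with $P_0\neq0$, then
\[
\chi_P=\varphi^{-3}\Big(1+2\sum_{j\ge1}(-1)^jq^{jr+j(j-1)/2}\Big).
\]

(d) If $P=h_rk^2$, then
\[
\chi_P=\varphi^{-3}\sum_{j\ge0}(-1)^j(2j+1)\,q^{jr+j(j-1)/2}.
\]}

The $\Z^2$-graded modules are obtained as follows. Let $\mu\ne0$ be exp-polynomial, and let $d\Z$, $d\geq 1$, be the subgroup generated by its support. Let $V_\mu=\C[t^{\pm d}]$, with $c$ acting as $\mu(0)$ and $kL_{0,k}$ as multiplication by $\mu(k)t^k$. This module is irreducible, because $\mu$ cannot vanish on a half-line.

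\st{Corollary 1.3.} {\it Write $\chi=\ch M(\mu)$, and let $e(\zeta)$ be the order of a root of unity $\zeta$. For every $j\in\Z$,
\[
\sum_{i\ge0}\dim M(V_\mu)^{(-i)}_j\,q^i=\frac1d\sum_{\zeta^d=1}\zeta^{-j}\,\chi\big(q^{e(\zeta)}\big)^{1/e(\zeta)} .
\]}

\st{Example 1.} Let $c=0$ and $L_{0,k}t^j=t^{j+k}$. Then $\mu(k)=k$, and the character is
\[
(1-q)\varphi^{-3}=1+2q+6q^2+13q^3+\cdots.
\]

\st{Example 2.} Let $\mu=1$. By (c) with $r=1$, the character is
\[
1+q+3q^2+6q^3+13q^4+24q^5+47q^6+\cdots.
\]

\st{Example 3.} Let $\mu(k)=h_rk^2$. For $r=2$ the character is $1+3q+6q^2+13q^3+\cdots$. For $r=1$ the module is trivial, and (d) reads $\varphi^3=\sum_{j\ge0}(-1)^j(2j+1)q^{j(j+1)/2}$.

\section{Proof of the character formula}

Let $\ww$ be the Lie algebra spanned by a central element $\kappa$ and elements $J_m(f)$, where $m\in\Z$ and $f\in\C[p]$, with
\[
[J_m(f),J_l(g)]=J_{m+l}(mfg'-lf'g)+m\,\delta_{m+l,0}f(0)g(0)\,\kappa. \tag{2.1}
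\]
Put $H(f)=J_0(f')+f(0)\kappa$, so that $[J_m(f),J_{-m}(g)]=mH(fg)$. For a polynomial $P$, let $M_P$ be the irreducible highest weight $\ww$-module with $H(p^j)=j!P_j$ on the highest weight vector. We first realize this highest weight by free fields.

Fields are written as $X(z)=\sum_mX_mz^{-m}$, and $D=z\,d/dz$. Let
\[
\mathcal B=\C[\rho_{-j},\Phi_{-j}\mid j\ge1]
\]
be the Fock module in which $[\rho_m,\Phi_l]=m\delta_{m+l,0}$, the other commutators vanish, and $\rho_0=\Phi_0=0$. Put
\[
R(z)=\rho(z)+P_1-\tfrac12P_0\Phi(z).
\]
Let $d=\max(\deg P,2)$. Consider the Lie algebra with generators $W^j_m$, $j\ge1$, where $W^j=0$ for $j\ge d$ and
\[
[W^j_m,W^k_l]=(mk-lj)W^{j+k-1}_{m+l}-\tfrac16(m^3-m)\delta_{j,1}\delta_{k,1}\delta_{m+l,0}.\tag{2.2}
\]
Thus $T=W^1$ is a Virasoro field of central charge $-2$. Let $N$ be a highest weight module over this algebra with $W_0^j=j!P_{j+1}$ on the highest weight vector. Write $\tilde f(p)=\int_0^pf$.

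\st{Lemma 2.1.} {\it The formulas $\kappa=P_0$ and
\[
J(f,z)=\sum_mJ_m(f)z^{-m}=\no{R\,f(\Phi)}+\sum_{j\ge1}\frac1{j!}W^jf^{(j)}(\Phi)+P_0\tilde f(\Phi)\tag{2.3}
\]
define an action of $\ww$ on $\F=\mathcal B\otimes N$, and $M_P$ is a subquotient of $\F$.}

\begin{proof}
Put $\delta=\sum_m(w/z)^m$ and $\Delta=\sum_mm(w/z)^m$. We have to show that
\[
[J(f,z),J(g,w)]=\Delta\cdot\big(J(fg',w)+J(f'g,z)+P_0f(0)g(0)\big).
\]
We shall use the identity $\Delta\cdot(X(z)-X(w))=\delta\cdot DX(w)$.

Put $W^0=R$ and $f_z(p)=f(\Phi(z)+p)$. For $g=\sum g_jp^j$ put $W(z)[g]=\sum_{j\ge0}\no{W^j(z)g_j}$. Then $J(f,z)=W(z)[f_z]+P_0\tilde f(\Phi(z))$. By Wick's theorem the commutator consists of three groups of terms.

The double contractions give
\[
\tfrac16\sum_m(m^3-m)(w/z)^m\,f'(\Phi(z))\,g'(\Phi(w)).
\]
This cancels the contribution of the central term of (2.2).

The single contractions of $R$ with $\Phi$ inside $W[\,\cdot\,]$, together with the non-central part of (2.2), give
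\[
\Delta\cdot\big(W(w)[f_zg_w']+W(z)[f_z'g_w]\big).
\]
Replace $f_z$ by $f_w$ in the first summand and $g_w$ by $g_z$ in the second. The two errors are $\pm\delta\cdot D\Phi\cdot W(w)[f_w'g_w']$, and they cancel.

The contractions of $R$ with $R$, with $\tilde f$ and with $\tilde g$ give $(-1+2)P_0\Delta\cdot f(\Phi(z))g(\Phi(w))$. This equals
\[
P_0\Delta\cdot\big(\widetilde{fg'}(\Phi(w))+\widetilde{f'g}(\Phi(z))+f(0)g(0)\big),
\]
since the two factors of $\Delta$ agree to first order on the diagonal $z=w$.

This proves (2.1). Finally, $H(p^j)$ acts on level zero as $j!P_j$.
\end{proof}

\st{Lemma 2.2.} {\it If $\mu$ is given by (1.1), then $M(\mu)\cong\bigotimes_sM_{P_s}$.}

\begin{proof}
By (2.3), for fixed $m$ each vector of $M_P$ is killed by $J_m(p^j)$ for large $j$. So $J_m(e^{kp})$ is defined on $M_P$. The Virasoro-like algebra acts on $M_{P_s}$ by
\[
L_{m,k}\mapsto a_s^kJ_m(e^{kp})\quad(m\ne0),\qquad kL_{0,k}\mapsto a_s^kH(e^{kp}),\qquad c\mapsto H(1).
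\]
The tensor product has highest weight $\mu$. The functions $k\mapsto k^ja_s^k$ are linearly independent [BZ, Corollary 2.2]. Hence a submodule is stable under $J_m(p^j)$, $m\neq0$, acting in each factor separately. Therefore the tensor product is irreducible.
\end{proof}

It remains to prove that $\ch M_P=\chi_P$. The triangularity argument in the next lemma is of the kind used in [W] for truncated current algebras.

\st{Lemma 2.3.} {\it If $d=\deg P\ge3$, then $\ch M_P=\varphi^{-d-1}$.}

\begin{proof}
Taking for $N$ the Verma module, we get $\ch M_P\le\varphi^{-d-1}$ coefficientwise.

For the opposite inequality, give $J_m(p^j)$, $m\ne0$, the weight $j-d/2$, and give $H(p^j)$ the weight $j-d$. The brackets $[J_m(p^j),J_{-m}(p^k)]=mH(p^{j+k})$ preserve the total weight. All other nonzero brackets raise it, by $d/2-1$ or by $d-2$. The elements $H(p^j)$ of positive weight kill the highest weight vector $v$.

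Let $X$ and $X'$ be ordered monomials of the same level in the $J_{-m}(p^j)$ and in the $J_m(p^j)$ respectively, where $m>0$ and $0\le j\le d$. If $X'X$ has positive weight, then $X'Xv=0$. If it has weight zero, then $X'Xv$ may be computed in the Heisenberg algebra
\[
[J_m(p^j),J_{-m}(p^k)]=m\,d!\,P_d\,\delta_{j+k,d}.
\]
So the matrix of the pairing is triangular with nonzero diagonal, and the vectors $Xv$ are linearly independent in $M_P$.
\end{proof}

For the rest of this section $P=P_0+P_1k+hk^2$ and $N=\V(-2,h)$. We define the {\it degree} on $\F$ by $\deg\Phi_j=1$, $\deg\rho_j=-1$ and $\deg N=0$. Then
\[
J_m(p^j)=J_m^\circ(p^j)+P_1(\Phi^j)_m+P_0\big(\tfrac1{j+1}-\tfrac12\big)(\Phi^{j+1})_m ,\tag{2.4}
\]
where $J^\circ$ is the action for $P_0=P_1=0$. The three summands have degrees $j-1$, $j$ and $j+1$. Put
\[
\epsilon_m(j,k)=
\begin{cases}
1&\text{if } j,k\ge m,\\
-1&\text{if } j,k<m,\\
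0&\text{otherwise.}
\end{cases}
\]
In all sums involving $\epsilon_m$, the indices $j$ and $k$ are positive.

\st{Lemma 2.4.} {\it Let $P_0=P_1=0$. If $\F$ has a nonzero singular vector of positive level, then $h=h_r$ for some $r$. Such a vector has level $r$ and degree $-1$, and it is unique up to a scalar.}

\begin{proof}
We may assume that the singular vector $v$ is homogeneous, of degree $-e$. Since $J_m(1)=\rho_m$, it lies in $\C[\rho_{-j}]\otimes N$. The equation $J_m(p)v=0$ reads
\[
T_mv=-\sum_{k>m}\rho_{m-k}\Phi_kv\qquad(m>0).\tag{2.5}
\]
Let $\bar v\in\C[\rho_{-j}]$ be the coefficient in $v$ of the highest weight vector of $N$. By (2.5), the component of $v$ of lowest level in $N$ is killed by all $T_m$ with $m>0$. Since $N$ is irreducible, $\bar v\ne0$. So $v\mapsto\bar v$ is injective on singular vectors, and $e\ge1$.

The part of $J_m(p^2)v=0$ that is free of the variables $\Phi_{-j}$ is
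\[
\sum_{j+k>m}\rho_{m-j-k}\Phi_j\Phi_kv+2\sum_{k>0}\Phi_kT_{m-k}v=0 .
\]
Take the coefficient of the highest weight vector and eliminate $T_{m-k}$, $k<m$, by (2.5). We obtain
\[
(2h-m(m-1))\Phi_m\bar v+\sum_{j+k>m}\epsilon_m(j,k)\rho_{m-j-k}\Phi_j\Phi_k\bar v=0 .
\]
For a partition $\lambda$ with $e$ parts, put $C(\lambda)=\Phi_{\lambda_1}\cdots\Phi_{\lambda_e}\bar v\in\C$. For each partition $\nu$ with $e-1$ parts we get
\[
(2h-m(m-1))\,C(\nu,m)+\sum_{i\in\nu}i\sum_{j+k=m+i}\epsilon_m(j,k)\,C(\nu\setminus i,j,k)=0,\tag{2.6}
\]
where the parts $i$ are counted with multiplicity. If $\epsilon_m(j,k)\ne0$ here, then $j$ and $k$ lie between $m$ and $i$.

Choose $\lambda$ with $C(\lambda)\ne0$ and $\sum\lambda_i^2$ minimal. Let $e_i$ be the multiplicity of $i$ in $\lambda$. For each part $m$ of $\lambda$, equation (2.6) with $\nu=\lambda\setminus m$ gives
\[
2h=m(m-e_m)-2\sum_{i>m}ie_i .
\]
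If $m>m'$ were the two largest distinct parts, we would get $m(m+e_m)=m'(m'-e_{m'})$, which is impossible. Hence $\lambda=(m^e)$ and $2h=m(m-e)$.

Suppose that $e\ge2$ and $m\ge2$. Put $X=C(m^e)$ and $Y=C(m+1,m^{e-2},m-1)$. Apply (2.6) with $m+1$ in place of $m$ and $\nu=(m^{e-2},m-1)$. Then apply it with $m-1$ in place of $m$ and $\nu=(m+1,m^{e-2})$. The results are
\[
m(e+1)Y+(m-1)X=0,\qquad m(e+1)Y+(m+1)X=0 .
\]
So $X=0$, a contradiction.

Suppose that $e\ge2$ and $m=1$. Then $h\neq0$, and we may take $v=\rho_{-1}^e\otimes v_h$, where $v_h$ is the highest weight vector. But then $J_e(p^{e+1})v=(e+1)!\,h\,v_h\ne0$.

Therefore $e=1$, $h=h_m$, and $\bar v$ is a multiple of $\rho_{-m}$.
\end{proof}

To treat $h=h_r$ we use symplectic fermions [K]. Let $\mathcal S$ be the exterior algebra on $\psi^\pm_{-j}$, $j\ge1$, with
\[
\{\psi^+_m,\psi^-_l\}=m\delta_{m+l,0},\qquad \{\psi^\pm_m,\psi^\pm_l\}=0,\qquad\psi_0^\pm=0.
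\]
The field $T=\no{\psi^-\psi^+}$ is a Virasoro field of central charge $-2$. It commutes with the action of $\mathfrak{sl}_2$ for which $(\psi^+,\psi^-)$ is a doublet, and
\[
\mathcal S=\bigoplus_{r\ge1}\V(-2,h_r)\otimes\C^r .
\]
Indeed, by the triple product identity the multiplicity space of $\C^r$ has graded dimension $(q^{h_r}-q^{h_{r+1}})/\varphi$, and (1.2) applies.

Formula (2.3) makes $\mathcal B\otimes\mathcal S$ a $\ww$-module, equal to $\bigoplus_r\F_r\otimes\C^r$, where $\F_r=\mathcal B\otimes\V(-2,h_r)$. We call the eigenvalue of $J_0(p)$ the {\it energy}, and write $[X]$ for the generating function of the dimensions of the energy spaces of $X$. Thus
\[
[\F_r]=(q^{h_r}-q^{h_{r+1}})\varphi^{-3}.
\]

\st{Lemma 2.5.} {\it Let $P_1=0$. The operators $Q^\pm=\sum_{j\ne0}j^{-1}R_{-j}\psi_j^\pm$ commute with $\ww$, and}
\[
\{Q^a,Q^b\}=P_0\sum_{j\ne0}j^{-1}\no{\psi^b_{-j}\psi^a_j}\qquad(a,b=\pm).\tag{2.7}
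\]

\begin{proof}
Write $Q=Q^\pm$ and $\psi=\psi^\pm$. We have $[Q,\Phi]=-\psi$, $[Q,R]=P_0\psi$ and $[Q,T]=R\psi$. Each term of $Q$ contains one creation and one annihilation operator, so there are no double contractions. The commutator of $Q$ with (2.3) is therefore the normally ordered field
\[
(P_0\psi f-R\psi f')+(R\psi f'-\psi\psi^-\psi^+f'')-P_0\psi f=0 .
\]
Formula (2.7) follows from $[R_m,R_{-m}]=-mP_0$ and $\sum_{j\neq0} j^{-1}\no{R_{-j}R_j}=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Part (a) follows from Lemmas 2.2 and 2.3. Let $\deg P\le2$.

By (2.4), the component of lowest degree of a singular vector is singular for $J^\circ$. By Lemma 2.4, the space of singular vectors of $\F$ has dimension one if $h\notin\{h_r\}$. If $h=h_r$, it has dimension at most two and lies in levels $0$ and $r$.

The space $\F$ has a nondegenerate bilinear form for which $\rho_m,\Phi_m,T_m$ are adjoint to $\rho_{-m},\Phi_{-m},T_{-m}$. Then $J_m(f)$ is adjoint to $J_{-m}(f)$. So $\F/\ww^-\F$ is dual to the space of singular vectors. In particular, $\F\cong M_P$ when that space is one-dimensional. This proves (b) for $h\notin\{h_r\}$. From now on $h=h_r$.

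\st{Claim 1.} {\it If $P_1\ne0$, then $\F$ has no singular vector of level $r$.}

\medskip
Identify $N$ with the space of $\mathfrak{sl}_2$-highest vectors of weight $r-1$ in $\mathcal S$. Put $t=\psi^+_{-r}\cdots\psi^+_{-1}1$, and
\[
s=\sum_{k=1}^rk^{-1}\rho_{-k}\,y_k,\qquad y_k=\psi_k^-t .
\]
For $P_0=P_1=0$ we have $s=Q^-t$ and $Q^+t=0$. So $s$ lies in $\F$, and it is the $J^\circ$-singular vector of level $r$.

The vector $J^\circ_0(p^2)s$ is also $J^\circ$-singular. It has level $r$ and degree $0$, so it vanishes. Its component in $N$ gives
\[
\sum_kT_{-k}y_k=0 .
\]

Suppose that $s+x+\cdots$ is singular for $J$, where $x$ has degree $0$ and the omitted terms have higher degree. The equations for $f=1$ give $x\in N$. The equations for $f=p$ give $T_kx=-P_1\Phi_ks=-P_1y_k$. Take the bilinear form on $\mathcal S$ for which $\psi^+_m$ is adjoint to $\psi^-_{-m}$. Then $\langle t,t\rangle\neq0$ and $\langle y_k,y_k\rangle=-k\langle t,t\rangle$. Hence
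\[
0=\sum_k\langle T_{-k}y_k,x\rangle=-P_1\sum_k\langle y_k,y_k\rangle=P_1h_{r+1}\langle t,t\rangle\neq0 .
\]
This contradiction proves Claim 1 and completes the proof of (b).

\st{Claim 2.} {\it Let $P_1=0$ and $P_0\ne0$, and let $K_r=M_P$ for $P=P_0+h_rk^2$. Then $\F_r\cong K_r\oplus K_{r+1}$.}

\medskip
The sums in (2.7) span $\mathfrak{sl}_2$. So $Q^\pm$ generate $\mathfrak{osp}(1|2)$, which acts completely reducibly on the finite dimensional energy spaces of $\mathcal B\otimes\mathcal S$. Its irreducible modules restrict to $\mathfrak{sl}_2$ as $\C^r\oplus\C^{r-1}$, $r\ge1$. If $X_r$ is the corresponding multiplicity space, then $\F_r\cong X_r\oplus X_{r+1}$ as $\ww$-modules.

Since $X_{r+1}$ embeds in $\F_{r+1}$, the level zero vector of $\F_r$ lies in $X_r$. In particular all $X_r$ are nonzero. Each of the two summands of $\F_r$ contributes at least one dimension to the space of singular vectors and to $\F_r/\ww^-\F_r$. Hence each contributes exactly one. So $X_r\cong K_r$, and Claim 2 follows.

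We get $[K_r]=\sum_{j\ge0}(-1)^j[\F_{r+j}]$, which is (c).

\st{Claim 3.} {\it Let $P_0=P_1=0$, and let $S_r=M_P$ for $P=h_rk^2$. Then}
\[
[\F_r]=[S_r]+2[S_{r+1}]+[S_{r+2}].
\]

Now $Q^+$ and $Q^-$ anticommute and have square zero. So do the operators $B^\pm=\sum_{j\neq0}\Phi_{-j}\psi_j^\pm$. Moreover
\[
\{Q^\pm,B^\pm\}=0,\qquad\{Q^+,B^-\}=-\{Q^-,B^+\}=J_0(p).
\]
On each space of positive energy these four operators generate a nondegenerate Clifford algebra. Let $I$ be the image of $Q^+Q^-$. Then, as modules over $\mathfrak{sl}_2$,
\[
\mathcal B\otimes\mathcal S\cong\C\oplus\big(\Lambda(B^+,B^-)\otimes I\big).
\]
The operator $Q^+Q^-$ commutes with $\mathfrak{sl}_2$. So $I=\bigoplus_r I_r\otimes\C^r$, where $I_r=Q^+Q^-\F_r$. With $I_0=\C$ we obtain
\[
[\F_r]=[I_{r-1}]+2[I_r]+[I_{r+1}]\qquad(r\ge1).
\]
These equations show first that all energies in $I_r$ are at least $h_{r+1}$, and then that $h_{r+1}$ occurs exactly once.

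For $r\ge1$ the module $I_r$ is a submodule of $\F_r$, so its singular vectors have energy $h_{r+1}$. It is also a quotient of $\F_r$, so it is generated in that energy. Thus $I_r$ is irreducible. It is graded by the degree, so $H(p^j)$ kills its highest weight vector for $j\ne2$. Hence $I_r\cong S_{r+1}$. Clearly $I_0\cong S_1$, and Claim 3 follows.

We get $[S_r]=\sum_{j\ge0}(-1)^j(j+1)[\F_{r+j}]$, which is (d).
\end{proof}

\begin{proof}[Proof of Corollary 1.3]
Let $L_{m,k}$ act on $M(\mu)\otimes\C[t^{\pm1}]$ as $L_{m,k}\otimes t^k$. This module is generated by its level zero part and has no other singular vectors. So it is $\bigoplus_{i=0}^{d-1}M(t^iV_\mu)$. The module $M(\mu)$ is graded by $k$ modulo $d$, and it follows that $M(V_\mu)_j$ is its component of degree $j$.

For $\zeta^d=1$, let $\theta_\zeta$ act on that component as $\zeta^j$. This is the unique operator that fixes the highest weight vector and conjugates $L_{m,k}$ to $\zeta^kL_{m,k}$. Since $\mu(k)=\zeta^k\mu(k)$, multiplication of the $a_s$ by $\zeta$ permutes the pairs $(a_s,P_s)$ freely. By uniqueness, $\theta_\zeta$ permutes the factors in Lemma 2.2 accordingly, in cycles of length $e(\zeta)$. So its graded trace is $\chi(q^{e(\zeta)})^{1/e(\zeta)}$. Averaging over $\zeta$ gives the formula.
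\end{proof}

\st{Remark.} The central charge $-2$ can be seen directly at level two. For $P=hk^2$, the contravariant form on the vectors $J_{-2}(p)v$, $J_{-1}(p)^2v$, $J_{-1}(1)J_{-1}(p^2)v$ has determinant $16h^3(8h+1)(h-1)$. This agrees with (1.2).

\section{Weight modules over Hamiltonian Lie algebras of higher rank}

Let $n\ge2$, and let $(\omega^{ij})$ be the standard symplectic matrix of size $2n-2$. Repeated indices that range from $1$ to $2n-2$ are summed. For functions of $z=e^x$, $p$ and $y=(y^i)$ we denote partial derivatives by subscripts and put
\[
\{F,G\}=\omega^{ij}F_iG_j,\qquad [F,G]=F_xG_p-F_pG_x+\{F,G\}.
\]
The Hamiltonian Lie algebra $\mathcal H_n$ is the span of the functions $L_{m,k,r}=z^me^{kp+r\cdot y}$, $(m,k,r)\in\Z^{2n}$, modulo constants. We grade it by $m$. It is an extragraded polynomial Lie algebra in the sense of [BZ].

The quadratic forms in $y$ form the Lie algebra $\ssp=\ssp_{2n-2}$. Let $U$ be a finite dimensional irreducible $\ssp$-module, let $h\in\C$, and let $\Gamma$ be a coset of $\Z^{2n-1}$ in $\C^{2n-1}$. The {\it tensor module} over $\mathcal H_n^{(0)}$ is $V=\bigoplus_{\nu\in\Gamma}e^\nu\otimes U$, where $\nu=(\nu_0,\nu_1,\dots,\nu_{2n-2})$ and
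\[
L_{0,k,r}(e^\nu\otimes w)=e^{\nu+(k,r)}\otimes\big(\omega^{ij}r_i\nu_j+kh+\tfrac12(r\cdot y)^2\big)w .\tag{3.1}
\]
Let $\widehat U$ be the irreducible highest weight $\widehat\ssp$-module of affine level one with top $U$. Let $h_U$ be the Sugawara conformal weight of $U$.

\st{Theorem 3.1.} {\it Suppose that $U$ is neither trivial nor a fundamental module, or that $h\notin\Q$. Then $M(V)$ is isomorphic to the module $\F$ of Lemma 3.2 below. For every $\nu\in\Gamma$,}
\[
\sum_{i\ge0}\dim M(V)^{(-i)}_\nu q^i=\varphi(q)^{2-4n}\,\ch\widehat U\;\ch\V\Big(1-\frac{6n^2}{n+1},\,h-h_U\Big).
\]

The two characters on the right are known from [KT] and [FF].

\medskip
Consider fields $\beta,\Phi,\pi_i,u^i$ whose nonzero commutators are
\[
[\beta_m,\Phi_l]=\delta_{m+l,0},\qquad[\pi_{i,m},u^j_l]=\delta_i^j\delta_{m+l,0}.
\]
Let $\mathcal B$ be the polynomial ring in their negative modes, tensored with the span of the $e^\nu=e^{\nu_0\Phi_0+\nu_iu^i_0}$, $\nu\in\Gamma$. In normally ordered products we put $\beta_0$ and $\pi_{i,0}$ on the right.

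Let $T$ be a Virasoro field of central charge $2-4n$. Let $K(\theta)$, $\theta\in\ssp$, be currents with
\[
[K_m(\theta),K_l(\theta')]=K_{m+l}(\{\theta,\theta'\})+m\delta_{m+l,0}\tr(\theta\theta'),\qquad[T_m,K_l]=-lK_{m+l},
\]
where the trace is taken in the standard module. Let $N$ be the irreducible highest weight module over these fields with top $U$ and $T_0=h$ on $U$. By the Sugawara construction,
\[
N\cong\widehat U\otimes\V\big(1-6n^2/(n+1),\,h-h_U\big).
\]

Define $u_i$ by $u^j=\omega^{ij}u_i$, and put $\nabla_i=\partial/\partial y^i+(Du_i)\,\partial/\partial p$. We evaluate $F$ and its derivatives at $p=\Phi(z)$, $y=u(z)$, and put
\[
\theta_F=\tfrac12(\nabla_i\nabla_jF)\,y^iy^j.
\]
The symbol $\oint$ denotes the constant term in $z$.

\st{Lemma 3.2.} {\it The formula
\[
\begin{split}
J(F)=\oint\Big(&\no{-F\,D\beta-F_iDu^i\,\beta+(\omega^{ij}F_i+F_pDu^j)\pi_j}\\
&+F_pT+K(\theta_F)-D^2u^i\,\nabla_iF_p\Big)
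\end{split}\tag{3.2}
\]
defines an action of $\mathcal H_n$ on $\F=\mathcal B\otimes N$. The level zero part of $\F$ is $V$.}

\begin{proof}
Regard $(\Phi(z),u(z))$ as a curve. Let $Y_F$ be the derivation that commutes with $D$ and satisfies
\[
Y_F\Phi=F_x+F_pD\Phi,\qquad Y_Fu^j=\omega^{ij}F_i+F_pDu^j .
\]
Put $a_F=F_p$. Then $\Y_F=Y_F-a_FD$ is the prolongation of the vector field $[F,\cdot\,]$ to jets of curves. So the maps $F\mapsto Y_F$ and $F\mapsto\Y_F$ preserve brackets, and
\[
a_{[F,G]}=\Y_Fa_G-\Y_Ga_F,\qquad[\Y_F,D]=(Da_F)D .\tag{3.3}
\]
After integration by parts, the first line of (3.2) becomes
\[
\widehat Y_F=\oint\no{(Y_F\Phi)\beta+(Y_Fu^j)\pi_j}.
\]

The linearization of $Y_F$ acts on a variation $\eta=(\eta^0,\eta^j)$ of the curve as $a_FD+A_F$, for a matrix $A_F$. Thus $\Y_F\eta=A_F\eta$. Replace $\eta^0$ by $\tilde\eta^0=\eta^0-Du_k\,\eta^k$. Direct differentiation, using $\Y_F(Du_k)=DF_k+(Da_F)Du_k$ and $Du_jDu^j=0$, gives
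\[
\Y_F\tilde\eta^0=(Da_F)\tilde\eta^0,\qquad
\Y_F\eta^j=\omega^{ij}(\nabla_iF_p)\,\tilde\eta^0+\omega^{ij}(\nabla_i\nabla_kF)\,\eta^k .
\]
So the matrix $\tilde A_F$ of $\Y_F$ in the new frame is block triangular. Its diagonal blocks are $Da_F$ and the matrix of $\theta_F$. The change of frame is $g=1+\sigma$, where $\sigma$ has the row $(-Du_k)$ as its upper right block and zeros elsewhere. We have $A_F=g^{-1}\tilde A_Fg-\Y_F\sigma$ and
\[
\tilde A_{[F,G]}=\Y_F\tilde A_G-\Y_G\tilde A_F-[\tilde A_F,\tilde A_G].\tag{3.4}
\]
In particular $\tr A_F=\tr\tilde A_F=Da_F$, and
\[
\theta_{[F,G]}=\Y_F\theta_G-\Y_G\theta_F+\{\theta_F,\theta_G\}.\tag{3.5}
\]

By Wick's theorem,
\[
[\widehat Y_F,\widehat Y_G]=\widehat Y_{[F,G]}-\tau(a_FD+A_F,\ a_GD+A_G),
\]
where $\tau$ collects the double contractions. Here the modes of $\Phi$ and $u$ are treated as scalars. The form $\tau$ is skew-symmetric, pairs only opposite powers of $z$, and for $m\ge0$ is given by
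\[
\tau\big(z^m(aD+A),z^{-m}(bD+B)\big)=\sum_{j=1}^m\tr\big((A-ja)(B+(m-j)b)\big).
\]
So $\tau$ is $\oint\tr(DA\cdot B)$ plus terms that depend only on $a$, $b$, $\tr A$ and $\tr B$.

Put
\[
\Xi_F=\oint\tr(D\sigma\cdot\tilde A_F)=\oint D^2u^i\,\nabla_iF_p.
\]
The product of two matrices supported in the upper right block is zero. Therefore
\[
\begin{split}
\oint\tr\big(D\tilde A_F\cdot\tilde A_G-DA_F\cdot A_G\big)
=\oint\tr\big(&D\sigma\,[\tilde A_F,\tilde A_G]\\
&+D(\Y_F\sigma)\tilde A_G-D(\Y_G\sigma)\tilde A_F\big).
\end{split}
\]
By (3.3) and (3.4), the right side equals $Y_F\Xi_G-Y_G\Xi_F-\Xi_{[F,G]}$. Hence
\[
[\widehat Y_F-\Xi_F,\ \widehat Y_G-\Xi_G]=\widehat Y_{[F,G]}-\Xi_{[F,G]}-\tilde\tau,
\]
where $\tilde\tau$ is the value of $\tau$ on $a_FD+\tilde A_F$ and $a_GD+\tilde A_G$. By triangularity,
\[
\tilde\tau=\oint\tr(D\theta_F\cdot\theta_G)-\frac{2n-1}6\oint(D^3a_F-Da_F)\,a_G .
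\]

Finally put $\Theta_F=\oint(a_FT+K(\theta_F))$. By (3.3), (3.5) and our choice of the central charges,
\[
Y_F\Theta_G-Y_G\Theta_F+[\Theta_F,\Theta_G]=\Theta_{[F,G]}+\tilde\tau .
\]
So $J(F)=\widehat Y_F-\Xi_F+\Theta_F$ preserves brackets. Constants act as zero. On level zero only the zero modes contribute, and they give (3.1).
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Moving the zero modes of $\beta$ and $\pi$ to the left changes $J(F)$ by $\oint\tr A_F=0$. Hence the anti-automorphism
\[
(\Phi_j,\beta_j,u_j,\pi_j,T_j,K_j)\mapsto(-\Phi_{-j},\beta_{-j},u_{-j},-\pi_{-j},T_{-j},-K_{-j})
\]
takes $J(L_{m,k,r})$ to $-J(L_{-m,-k,r})$. Since $U\cong U^*$, it turns the graded dual of $\F$ into a module of the same form, with the same $U$ and $h$ and another coset $\Gamma$. So it is enough to show, for every $\Gamma$, that $\F$ has no nonzero singular vector of positive level. Then $\F$ is also generated by $V$.

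Let $v$ be such a vector, of a fixed weight and level. We shall prove that $U$ is trivial or fundamental and that $h\in\Q$.

The vector $e^{-k\Phi_0-r\cdot u_0}J(L_{m,k,r})v$ is a polynomial in $(k,r)$. So $J_m(f)v=0$ for all $m>0$ and all polynomials $f(p,y)$. Here $J_m(f)$ is the operator (3.2) for $F=z^mf$, with $\Phi_0=u^i_0=0$ and with $\beta_0,\pi_{i,0}$ replaced by numbers.

Give $p,y^i$ and the nonzero modes of $\Phi,u,\beta,\pi$ the degrees $2,1$ and $2,1,-2,-1$ respectively. For homogeneous $f$, the terms of $J_m(f)$ that contain $\beta_0$ or $\pi_{i,0}$ have degree greater than $\deg f-2$. All other terms have degree $\deg f-2$. Passing to the component of lowest degree, we may assume that $v$ is homogeneous and that $\beta_0=\pi_{i,0}=0$.

For a linear form $\xi=\xi_iy^i$, put $u^\xi=\xi_iu^i$ and $\pi^\xi=\omega^{ij}\xi_i\pi_j$. Then
\[
J_m(1)=m\beta_m,\qquad J_m(\xi)=\pi^\xi_m+m(\beta u^\xi)_m .\tag{3.6}
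\]
So $v$ does not involve the variables $\Phi_{-j}$. Decompose $v=v_b+v_{b+1}+\cdots$ according to the degree in the variables $\beta_{-j}$, with $v_b\neq0$. We call this the $\beta$-degree. By (3.6), $v_b$ does not involve the variables $u^i_{-j}$.

\st{Claim 1.} {\it We have $v_b=\beta_{-1}^bw$ with $w\in\C[\pi_{i,-j}]\otimes N$. If $b>0$, then $h\in\Z$ and $w$ is $\ssp$-invariant.}

\medskip
The part of $J_m(p\xi)v=0$ of $\beta$-degree $b-1$ is
\[
\sum_{k>m}\pi^\xi_{m-k}\Phi_kv_b=0.
\]
By descending induction, $\Phi_kv_b=0$ for $k\ge2$. This is the first assertion.

Let $b>0$. The part of $J_b(p^{b+1})v$ of $\beta$-degree zero is a nonzero multiple of $(h+i)w$, where $i$ is the level of $w$. For $\theta\in\ssp$, the part of $J_b(p^b\theta)v$ of $\beta$-degree zero is a nonzero multiple of $\theta w$, for the natural action of $\ssp$ on $\C[\pi_{i,-j}]\otimes N$. Claim 1 follows.

\medskip
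The parts of $\beta$-degree $b$ in $J_m(p)v=J_m(\xi\xi')v=0$ give, for $m>0$,
\[
\begin{aligned}
T_mw&=\sum_{j>m}j\,\pi_{i,m-j}u^i_jw,\\
K_m(\xi\xi')w&=-\sum_{j>m}\big(\pi^\xi_{m-j}u^{\xi'}_j+\pi^{\xi'}_{m-j}u^\xi_j\big)w .
\end{aligned}\tag{3.7}
\]
Let a bar denote the projection that sets the negative modes of $\Phi$ and $u$ to zero and maps $N$ onto its top $U$. As in Lemma 2.4, (3.7) implies $\bar w\ne0$.

Let $e$ be the degree of $w$ in the variables $\pi_{i,-j}$. If $e=0$, then $w\in U$ by (3.7). So $b>0$, and Claim 1 shows that $U$ is trivial and $h\in\Z$. We may therefore assume that $e>0$.

A monomial $\pi_{i_1,-\lambda_1}\cdots\pi_{i_e,-\lambda_e}$ has as its {\it shape} the partition $\lambda$. Let $w_\lambda$ be a nonzero component of $\bar w$ whose shape $\lambda$ has $\sum\lambda_i^2$ minimal.

\st{Claim 2.} {\it The module $U$ is trivial or fundamental.}

\medskip
Take the part of $\beta$-degree $b$ in $J_a(\xi^3)v=0$, apply the bar and use (3.7). This gives
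\[
K_0(\xi^2)u^\xi_a\bar w+\sum_{j+k>a}\epsilon_a(j,k)\,\pi^\xi_{a-j-k}u^\xi_ju^\xi_k\bar w=0 .
\]
Let $a$ be the largest part of $\lambda$, and take the component of shape $\lambda\setminus a$. By the minimality of $\lambda$,
\[
\big(K_0(\xi^2)u_a^\xi+\pi^\xi_{-a}(u^\xi_a)^2\big)w_\lambda=0 .
\]
Now $\C[\pi_{i,-a}]\otimes U$ is the module induced from $U$ over the Lie algebra of formal Hamiltonian vector fields in $y$, and the operator above is the action of $\xi^3/3$ on it. Treating the other variables as parameters, we get a nonzero vector of positive degree in this module that is killed by all cubic Hamiltonians. The cubic Hamiltonians generate those of higher degree. By a theorem of Rudakov [R], such a vector exists only if $U$ is trivial or fundamental. This proves Claim 2.

\st{Claim 3.} {\it We have $h\in\Q$.}

\medskip
By Claim 1 we may assume that $b=0$, so that $w=v_0$. The terms of $J_a(p\xi)$ that contribute to $\beta$-degree zero are the $a$-th modes of
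\[
\Phi\pi^\xi+\no{\pi_iDu^iu^\xi}+Tu^\xi+K(y^i\xi)Du_i-D^2u^\xi .
\]
The first acts on $v_1$ and the others act on $w$. Eliminate the positive modes of $T$ and $K$ by (3.7). Eliminate those of $\pi^\xi$ by the equation
\[
\pi^\xi_lv_1=-l\sum_{k>l}\beta_{l-k}u_k^\xi w,
\]
which follows from (3.6). After normal ordering, the five terms contribute $u^\xi_a\bar w$ with the coefficients
\[
\tbinom a2,\qquad0,\qquad h-2\tbinom a2,\qquad-(2n-1)\tbinom a2,\qquad-a^2 .
\]
Collecting all the terms, we obtain
\[
\begin{split}
&\big(h-(n+1)a^2+na\big)u^\xi_a\bar w-aK_0(y^i\xi)u_{i,a}\bar w\\
&\qquad-\sum_{j+k>a}\epsilon_a(j,k)\,j\,\pi_{i,a-j-k}u^i_ju^\xi_k\bar w+\sum_{l>0}\pi^\xi_{-l}Z_{a,l}=0,
\end{split}\tag{3.8}
\]
where
\[
Z_{a,l}=\Phi_{a+l}\bar v_1+\sum_{0<k<a}k\,u_{i,k}u^i_{a+l-k}\bar w.
\]

Take $\xi=y^s$, multiply (3.8) by $\pi_{s,-a}$, and sum over $s$ and over $a>0$. The expression $\omega^{sj}\pi_{s,-a}\pi_{j,-l}$ is skew-symmetric in $a$ and $l$. So $\bar v_1$ drops out, and the last term becomes
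\[
\sum_{l>a}\omega^{sj}\pi_{s,-l}\pi_{j,-a}\sum_{a\le k<l}k\,u_{i,k}u^i_{a+l-k}\bar w .
\]
Every term of the resulting equation either preserves the shape or increases the sum of the squares of its parts. So $w_\lambda$ is killed by the part that preserves the shape.

Let $K^{(l)}(\theta)=\pi_{j,-l}\{\theta,y^j\}(u_l)$ be the action of $\ssp$ on the variables $\pi_{j,-l}$. For each pair $l>a$, the shape-preserving terms that are not scalars are
\[
-a\,\pi_{s,-a}\pi_{i,-l}u^i_au^s_l+a\,\omega^{sj}\pi_{s,-l}\pi_{j,-a}u_{i,a}u^i_l
=-a\,\pi_{s,-a}u_{i,a}K^{(l)}(y^iy^s).
\]
Hence, for some integer $c_\lambda$,
\[
\Big(eh+c_\lambda+\sum_aa\,\Omega_a\Big)w_\lambda=0,\qquad
\Omega_a=\pi_{s,-a}u_{i,a}\Big(K_0+\sum_{l>a}K^{(l)}\Big)(y^iy^s).
\]
Up to a rational factor, $\Omega_a$ is the Casimir operator of $K_0+\sum_{l\ge a}K^{(l)}$ minus those of $K_0+\sum_{l>a}K^{(l)}$ and $K^{(a)}$. All these Casimir operators commute and have rational eigenvalues. Since $e>0$, it follows that $h\in\Q$.

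This proves Claim 3, and with it the theorem.
\end{proof}

\st{Example 4.} Let $U$ be trivial and $\nu=0$. The dimension of level one in $M(V)$ is the rank of the pairing of $L_{1,k',r'}$ with $L_{-1,k,r}(e^{-(k,r)})$. This pairing is
\[
h(k+k')^2+(h-1)(k+k')\,\omega^{ij}r'_ir_j-(\omega^{ij}r'_ir_j)^2 .
\]
For $h\ne0,1$ its rank is $3+2(2n-2)+\dim\ssp$, in agreement with Theorem 3.1. For $h=0$ and $h=1$ the rank is smaller. So the theorem needs some restriction on $h$.

\medskip
Two questions remain for $n\ge2$. Let $U$ be the $t$-th fundamental module, with $t=0$ standing for the trivial one. Is $\F\cong M(V)$ whenever $h$ is not of the form $j((n+1)j+n-t)$ with $j\in\Z$? The case $e=1$ of (3.8) suggests this. For these values of $h$, is the character given by an alternating sum as in Theorem 1.2(d)?

\end{document}
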